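\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{Classification of plane curves with two Galois points in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\begin{document}

\begin{abstract}
A smooth point of a plane curve, or a point off the curve, is called Galois if the projection from it is a Galois covering. We list all irreducible plane curves of degree $d\ge4$ in characteristic zero, with arbitrary singularities, that have two or more Galois points. The curves with two outer Galois points are the members of four known series, together with new curves of degrees $6$ and $12$. This answers a question of Fukasawa and Speziali. Two inner Galois points occur only for $d\le7$.
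\end{abstract}
\maketitle

\section{Introduction}

Galois points were first studied by Yoshihara \cite{MY,Y1}. Let $C\subset\PP^2$ be an irreducible curve of degree $d\ge4$ and geometric genus $g$. We work over $\CC$; the results extend to all algebraically closed fields of characteristic zero by the Lefschetz principle. A point $P\in\PP^2\setminus{\rm Sing}(C)$ is a {\it Galois point} if $\CC(C)$ is Galois over the subfield defined by the projection from $P$. It is {\it inner} if $P\in C$ and {\it outer} otherwise. Let $\delta(C)$ and $\delta'(C)$ be the numbers of inner and outer Galois points.

A central problem is to find these numbers and the curves with more than one Galois point \cite{YF}. It was solved for smooth curves in \cite{MY,Y1}. For singular curves, Fukasawa \cite{F1} proved $\delta(C)<3(2g-2)+3d$. In \cite{F3} he gave further bounds and proved several cases of Yoshihara's conjecture $\delta'(C)\le3$. The known classifications for arbitrary genus assume something about the two Galois groups. Fukasawa and Speziali \cite{FS} treat two outer points whose groups form a semidirect product, and \cite{F5} does the same for an inner and an outer point. Korchm\'aros, Lia and Timpanella \cite{KLT} treat two inner points, each fixed by its own group.

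We give the classification with no such assumption. Let $T_m$ be the Chebyshev polynomial, so that $T_m(\cos\theta)=\cos m\theta$.

\begin{theorem}\label{outer}
The curve $C$ has two outer Galois points if and only if it is projectively equivalent to one of the following curves.
\begin{itemize}
\item[(1)] $x^d+y^d=1$.
\item[(2)] The image of $s\mapsto(s^d,(s+1)^d)$.
\item[(3)] $x^{2m}+(y^m+1)^2=1$, where $d=2m$.
\item[(4)] $x^{2m}+T_m(y)^2=1$, where $d=2m$.
\item[(5)] The curve of degree $6$ and genus $2$ given by
$$\frac{\varphi(x^2+a)-\varphi(y^2+a)}{x^2-y^2}=0,\qquad \varphi(u)=u^3(u+4),\quad a^2-2a+3=0.$$
\item[(6)] The curve of degree $12$ and genus $10$ given by
$$\frac{\varphi(x^3+a)-\varphi(y^3+a)}{x^3-y^3}=0,\qquad \varphi(u)=u^3(u^2+5u+40),\quad a^2+5a+40=0.$$
\end{itemize}
The equivalence can be chosen to carry any given pair of outer Galois points to $\{(0:1:0),(1:0:0)\}$. Both Galois groups are $S_3$ in {\rm(5)}, and both are $A_4$ in {\rm(6)}.
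\end{theorem}

The first four series are known. For (1) and (2) see \cite{Y1,Y2}. Series (3) is due to Takahashi and series (4) to Fukasawa and Speziali (see \cite{FS}). It is asked in \cite[Section 3]{FS} whether (1), (3) and (4) account for all examples of positive genus. The answer is no, and (5) and (6) are the only exceptions.

To describe curves with an inner Galois point we use Fukasawa's construction \cite{F4,F5}. A {\it configuration} consists of a smooth projective curve $X$, a set $D$ of $d$ points of $X$, and finite groups $G_1,G_2\subset{\rm Aut}(X)$ with rational quotients, such that $G_i$ acts regularly on a set $\Omega_i$. Here $\Omega_1=D\setminus\{P_1\}$ for some $P_1\in D$. Either $\Omega_2=D\setminus\{P_2\}$ for another point $P_2\in D$ ({\it inner type}), or $\Omega_2=D$ ({\it mixed type}). Let $x,y$ generate the invariant fields of $G_1,G_2$ and have their poles on $\Omega_1,\Omega_2$. Then $(x:y:1)$ maps $X$ birationally onto a plane curve of degree $d$. The point $(0:1:0)$ is inner Galois, and $(1:0:0)$ is inner or outer Galois according to the type.

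Let $\omega=e^{2\pi i/3}$, $E_\omega=\CC/\mathbb Z[\omega]$ and $E_i=\CC/\mathbb Z[i]$. We write $\mu_n$ for the group of $n$-th roots of unity and $V_4$ for the Klein four-group.

\begin{theorem}\label{inner}
The curve $C$ has two inner Galois points if and only if it comes from a configuration of inner type in the following table. Here $\Omega=\Omega_1\cap\Omega_2$, and the $d$ points of $D$ are required to be distinct. Every row occurs.
{\footnotesize
$$\begin{array}{ccllll}
d&g&X&\text{points}&P_2,\ P_1&G_1,\ G_2\\ \hline
4&0&\PP^1&\text{any }D&\text{any}&\mu_3,\ \mu_3\\
4&1&E_\omega&\Omega=\{0,u\}&-\omega u,\ -\omega^2u&\mu_3,\ \mu_3\\
4&2&v^2=s(s^4-1)&\Omega=\{s=1,\ s=i\}&s=0,\ s=\infty&\mu_3,\ \mu_3\\
4&3&v^4=s(s^3-1)&D=\{v=0\}&\text{any}&\mu_3,\ \mu_3\\
5&0&\PP^1&\text{any }D&\text{any}&V_4\text{ or }\mu_4\\
5&1&E_i&\Omega=\{u,iu,-u\},\ 4u=0&-iu,\ (2+i)u&\mu_4,\ V_4\\
5&1&E_i&D=\ker(2\pm i)&\text{any}&\mu_4,\ \mu_4\\
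6&0&\PP^1&\Omega=\mu_5\setminus\{1\}&1,\ -1&\mu_5,\ \mu_5\\
7&0&\PP^1&\Omega=\Omega(b),\ b(1-b)^2=1&1-1/b,\ b^2/(b-1)&S_3,\ S_3\\
7&0&\PP^1&\Omega=\Omega(b),\ b-1\in\mu_5\setminus\{1\}&1-1/b,\ b-b^2&S_3,\ S_3\\
7&1&E_\omega&D=\ker(2\pm\sqrt{-3})&\text{any}&\mu_6,\ \mu_6
\end{array}$$}%
In the table $\Omega(b)=\{0,1,\infty,b,1/(1-b)\}$. In the fifth row, $G_i\cong\mu_4$ is allowed exactly when $\Omega_i$ is harmonic.
\end{theorem}

\begin{theorem}\label{mixed}
The curve $C$ has both an inner and an outer Galois point if and only if it is projectively equivalent to one of the following.
\begin{itemize}
\item[(1)] $x^d=y^{d-1}+c$, or the image of $s\mapsto(s^{d-1},(s+1)^d)$, where $c\in\{0,1\}$.
\item[(2)] The curve of a configuration of mixed type for which $(X,D,G_1,G_2)$ is one of
\begin{gather*}
(\PP^1,\text{ any four points},\mu_3,V_4),\qquad(\PP^1,\mu_4,\mu_3,\mu_4),\\
(\PP^1,\mu_5,V_4,\mu_5),\qquad(E_\omega,E_\omega[2],\mu_3,V_4).
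\end{gather*}
\end{itemize}
\end{theorem}

Many rows of the table are known; see \cite{F2,F4,KLT,MY}. We have not found the quartic of genus two or the rational septics in the literature. The main assertion of each theorem is that its list is complete.

\begin{corollary}\label{count}
If $d\ge8$, then $\delta(C)\le1$, and this fails for $d=7$. For every $d\ge4$ we have $\delta'(C)\le3$, with equality exactly for the curves in Theorem \ref{outer}{\rm(1)(2)}.
\end{corollary}

For two outer points, $C$ is a component of a curve $f_1(x)=f_2(y)$. We bound the linear span of the roots of $f_i-t$ by Castelnuovo's inequality, and we determine its structure with Schur rings. The use of Schur rings for monodromy groups of polynomials comes from Pakovich and Muzychuk \cite{PM}, and Lucchini's theorem was already applied to Galois points in \cite{FS}. For an inner point, the difficulty is that the groups need not preserve $D$. We deal with this by counting differences in cyclic groups when $g\ge1$, and by using circles and convex hulls when $g=0$.

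\section{Preliminaries}

Let $X$ be the normalization of $C$. We take two Galois points to be $P_1=(0:1:0)$ and $P_2=(1:0:0)$. If only one is inner, it is $P_1$. The projections are $x$ and $y$, and we freely make affine changes of each. Let $G_1,G_2$ be their Galois groups and let $G=\langle G_1,G_2\rangle$. Since $\CC(X)=\CC(x,y)$, we have $G_1\cap G_2=1$. Let $D$ be the divisor cut on $X$ by the line $\overline{P_1P_2}$.

If $G$ is finite or $g\ge1$, the stabilizer $G_Q$ of any $Q\in X$ is finite and acts faithfully on the tangent line. So it is cyclic, and {\it the stabilizers of $Q$ in $G_1$ and $G_2$ have coprime orders} (compare \cite{F3}).

\begin{lemma}\label{reduced}
If $D$ is not reduced, then $C$ is as in Theorem \ref{outer}{\rm(2)} or Theorem \ref{mixed}{\rm(1)}.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{F1}, $D$ is reduced when both points are inner. So $P_2$ is outer, and $D=e\Sigma$ for a $G_2$-orbit $\Sigma$ and some $e\ge2$. If $P_1$ is inner, all coefficients of the fiber $D-P_1$ of $x$ are equal, so $\Sigma=\{P_1\}$. If $P_1$ is outer, then $G$ preserves $\Sigma$, and a point of $\Sigma$ has a stabilizer of order $e$ in each $G_i$. Hence $g=0$, $G$ is infinite and $|\Sigma|\le2$. For $|\Sigma|=2$ the two stabilizers would coincide.

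Thus $G$ fixes a point in all cases. If $g=0$, we put it at $s=\infty$ and obtain $x=s^{|G_1|}$, $y=(s+c)^d$. We can take $c=1$, unless $c=0$ and $P_1$ is inner. If $g\ge1$, then $P_1$ is inner and $G$ is cyclic of order $d(d-1)$. The maps $X/G_i\to X/G$ are then cyclic, which gives $x^d=y^{d-1}+1$.
\end{proof}

These curves clearly have the stated Galois points. {\it From now on $D$ is reduced.} Then $G_1$ and $G_2$ act regularly on the pole sets $\Omega_1$ of $x$ and $\Omega_2$ of $y$. In particular, we have a configuration when $P_1$ is inner.

Suppose that $G$ is finite and that $O$ is a $G$-orbit. Let $e_1\le\dots\le e_r$ be the ramification indices of $X\to X/G\cong\PP^1$ over the branch points other than the image of $O$. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g-2+|O|=|G|\kappa,\qquad \kappa=\sum_j(1-1/e_j)-1.
\end{equation}
If $0<\kappa<1/2$, then $r=2$. If $0<\kappa<1/3$, then $(e_1,e_2)$ is $(2,3)$, $(2,4)$ or $(2,5)$, and $\kappa$ is $1/6$, $1/4$ or $3/10$ respectively.

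\begin{fact}[Castelnuovo, {\cite[Ch.~III, \S2]{ACGH}}]\label{castelnuovo}
Consider a nondegenerate irreducible curve of degree $d$ and geometric genus $g$ in $\PP^{\rho+1}$. If $d-1=a\rho+\varepsilon$ with $0\le\varepsilon<\rho$, then $g\le\rho a(a-1)/2+a\varepsilon$.
\end{fact}

\begin{fact}[Lucchini \cite{L}]\label{lucchini}
Let $Z$ be a proper cyclic subgroup of a finite group $G$ with $|Z|\ge[G:Z]$. Then $Z$ contains a nontrivial normal subgroup of $G$.
\end{fact}

\begin{fact}[Leung--Man \cite{LM}, Evdokimov--Ponomarenko {\cite[Theorems 4.1 and 4.2]{EP}}]\label{schur}
Let $M$ be a finite permutation group with a regular cyclic subgroup $Z$. Identify the permuted set with $Z$, and let $H$ be the stabilizer of $1$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are subgroups $1\ne L\subset B\ne Z$ such that $B$ is a block of $M$ and every $H$-orbit outside $B$ is a union of cosets of $L$.
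\item[(b)] $Z=Z_0\times Z_1\times\dots\times Z_l$, where $l\ge0$ and $|Z_j|\ge4$ for $j\ge1$. For some $A\subset{\rm Aut}(Z_0)$, the group
$$M^*=(Z_0\rtimes A)\times{\rm Sym}(Z_1)\times\dots\times{\rm Sym}(Z_l)$$
contains $M$ and has the same orbits as $M$ on ordered pairs.
\end{itemize}
\end{fact}

In the language of \cite{EP}, the Schur ring of $H$-orbits is a nontrivial generalized wreath product, or a tensor product of a normal Schur ring and Schur rings of rank two. We have absorbed the factors of orders $2$ and $3$ into $Z_0$.

\section{Preliminary propositions on the roots of a polynomial}

Let $f$ be a polynomial of degree $n\ge2$ with no term of degree $n-1$. Let $Y$ be the Galois closure of the covering $t=f(x)$, and let $M={\rm Mon}(f)$ be its group. The {\it roots} of $f$ are the $n$ conjugates of $x$ in $\CC(Y)$. Their sum is zero. Each has simple poles at all points over $t=\infty$, and no other poles.

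Fix a point $Q$ over $\infty$. Its stabilizer $Z$ is cyclic and permutes the roots regularly. It multiplies their leading coefficients at $Q$ by a faithful character $\chi$. Let $U(f)$ be the $\CC$-span of the roots, with an $M$-invariant Hermitian inner product. This space has no nonzero invariants, so it contains no nonzero constants.

Let $k=k(f)$ be the number of roots proportional to $x$. These roots form the set $\mu_kx$, and $f$ is a polynomial in $x^k$. A root is determined by its leading coefficient. Hence the elements of $M$ acting on $U(f)$ by scalars form the subgroup of order $k$ of $Z$. We call $f$ {\it Chebyshev} if $n\ge3$ and $f=T_n$ up to affine changes of $x$ and $t$.

\begin{lemma}\label{irreducible}
The $M$-module $U(f)$ is irreducible and contains $\chi$. If $N\subset Z$ is normal in $M$, then either $N$ acts on $U(f)$ by scalars, or $f$ is Chebyshev and $\dim U(f)=2$.
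\end{lemma}

\begin{proof}
Every nonzero submodule contains a function with a pole at $Q$, so its restriction to $Z$ contains $\chi$. As $U(f)$ is a quotient of the regular representation of $Z$, it contains $\chi$ only once. This proves irreducibility.

The group $N$ fixes all the points over $\infty$; let $\nu$ be their number. At each of them it acts on leading coefficients by a faithful character. Suppose that $j$ different characters arise, each at $\nu/j$ points. An $N$-eigenvector $u\in U(f)$ has poles only at points whose character is that of $u$. If $j=1$, then $N$ acts by scalars.

If $j\ge2$, then $u$ vanishes at the other $\nu-\nu/j$ points. Hence $j=2$, and the divisor of $u$ is determined by its character. Therefore $U(f)=\CC u+\CC u^{-1}$ and $\CC(Y)=\CC(u)$. After scaling, $x=(u+u^{-1})/2$. Since $Z$ acts on $u$ through $\mu_n$, the function $t$ is an affine function of $u^n+u^{-n}=2T_n(x)$.
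\end{proof}

\begin{proposition}\label{types}
Let $w=\dim U(f)\le5$ and $k=k(f)$. Up to affine changes, one of the following holds.
\begin{itemize}
\item[(I)] The roots lie on $w$ orthogonal lines, and $n=kw$.
\item[(II)] $f=\varphi\circ T_j$ with $j\ge3$, and $w=2\deg\varphi$.
\item[(III)] $w\ge3$ and $f=h^k$, where $\deg h=w+1$ is prime to $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Join two roots if they are not orthogonal. The connected components of this graph are blocks of $M$. By L\"uroth's theorem there is a decomposition $f=\varphi\circ f_0$ into polynomials such that the component of $x$ consists of the roots of $f_0$. The spans of the components are orthogonal. Hence each component has sum zero, and $w=\deg\varphi\cdot\dim U(f_0)$. We apply Fact \ref{schur} to ${\rm Mon}(f_0)$, with $H$ the stabilizer of $x$.

Assume (a), and let $S$ be an $H$-orbit outside $B$. The sum of the roots in $S$ is $H$-invariant and has at most simple poles over $\infty$. So it is a polynomial of degree at most one in $x$. Its leading coefficient vanishes, because $\chi$ is nontrivial on $L$. It is therefore a constant in $U(f_0)$, that is, zero. The inner product with $x$ is constant on $S$, so $x\perp S$. By transitivity no edge leaves the block $B$. This contradicts connectedness.

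Thus (b) holds. The groups ${\rm Mon}(f_0)$ and $M^*$ have the same commutant on the permutation module, and hence the same submodules. The constituent containing $\chi$ is therefore
$$U(f_0)\cong V_0\otimes V_1\otimes\dots\otimes V_l,\qquad \dim V_j=|Z_j|-1\ge3\quad(j\ge1).$$
If $l=0$, the regular cyclic subgroup is normal. By Lemma \ref{irreducible}, either $\dim U(f_0)=1$ or $f_0$ is Chebyshev. This gives (I) or (II).

If $l\ge1$, then $w\le5$ forces $l=1$, $\dim V_0=1$ and $\deg\varphi=1$. Since $V_0$ is faithful on $Z_0$, we have $A=1$. The scalars are exactly $Z_0$, so $k=|Z_0|$, which is prime to $|Z_1|=w+1$. The projection $M\to Z_0$ is trivial on $H$. It defines a cyclic subcover of $f$ of degree $k$, totally ramified at $\infty$. This gives (III).
\end{proof}

For $n\ge4$ we record the smallest cases. If $w=1$, then $f=x^n$. If $w=2$, then $f$ is Chebyshev, or it is
$$F_k=(x^k+1)^2,\qquad k\ge3.$$
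A Chebyshev polynomial has two critical values and local degrees at most $2$, and its monodromy group has order $2n$. The polynomial $F_k$ has local degrees $(2,\dots,2)$ over $0$ and $(k,1,\dots,1)$ over $1$, and its monodromy group has order $2k^2$.

\section{The case where both points are outer}

Here $G$ preserves $D$, so it is finite. Let $Z$ be the stabilizer of a point of $D$, and let $n=|Z|$. Then $|G|=dn$, and $n\ge d$ because $|G_1G_2|=d^2$. Take a coordinate $t$ on $X/G$ with its pole at the image of $D$. Then
$$t=f_1(x)=f_2(y)$$
for polynomials $f_i$ of degree $n$, which we normalize as in Section 3.

Put $U_i=U(f_i)\subset H^0(X,D)$, $w_i=\dim U_i$ and $w=\dim(U_1+U_2)$. By irreducibility, $U_1=U_2$ or $w=w_1+w_2$. We use \eqref{RH} with $O=D$, so $\kappa>0$. We note three properties.
\begin{itemize}
\item[(A)] Each $e_j$ is the least common multiple of the local degrees of $f_1$ and $f_2$ over the corresponding value. Indeed, $G$ acts faithfully on the union of the two sets of roots.
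\item[(B)] If $f_i$ is not Chebyshev, then $k(f_i)\ge2$, by Fact \ref{lucchini} and Lemma \ref{irreducible}. This number divides the local degree of $f_i$ at $0$, and hence some $e_j$.
\item[(C)] For $k\ge2$ and $c\in\CC$, the polynomials $f_1-c$ and $f_2-c$ are not both $k$-th powers. Otherwise a $k$-th root of $t-c$ would be invariant under $G_1$ and $G_2$.
\end{itemize}

\begin{lemma}\label{bound}
\begin{itemize}
\item[(1)] $(w-1)\kappa<d/n\le1$. In particular, $w\le6$.
\item[(2)] Suppose $U_1=U_2$, $w\ge3$ and $d>n/2$. Then the orbit $G_1y$ is orthogonal to $x$ and stable under $\mu_k$, where $k=k(f_1)=k(f_2)$.
\item[(3)] If $w_i\ge3$, then $w_i\kappa<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\rho=\min(w-1,6)$. Choose a subspace of $U_1+U_2$ of dimension $\rho+1$ containing $x$ and $y$. With the constants, it maps $X$ birationally onto a nondegenerate curve of degree $d$ in $\PP^{\rho+1}$. By Fact \ref{castelnuovo},
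$$\rho\,dn\kappa=\rho(2g-2+d)\le(d-1)^2+\varepsilon(\rho-\varepsilon)-\rho\le(d-1)^2+3<d^2.$$
Since $\kappa\ge1/6$, we get $\rho<6$. So $\rho=w-1$.

(2) For $\lambda\in\mu_k$, the sets $G_1y$ and $\lambda G_1y$ are $G_1$-orbits of size $d>n/2$ among the $n$ roots of $f_2$. Hence they coincide. By (B), $k\ge2$, so $G_1y$ has sum zero. The inner product with $x$ is constant on $G_1y$, and therefore zero.

(3) If $U_1\ne U_2$, then $w_i\le w-1$ and (1) applies. Let $U_1=U_2$. If $d\le n/2$, then $w\kappa\le2(w-1)\kappa<1$. If $d>n/2$, scale $x$ and $y$ to unit length. Schur orthogonality gives $\sum|\langle x,y'\rangle|^2=n/w$, where $y'$ runs over the roots of $f_2$. By (2), at most $n-d$ terms are nonzero. So $d/n\le(w-1)/w$, and (1) gives the claim.
\end{proof}

\subsection{The case where $w_1,w_2\le2$}

Suppose first that one $w_i$ is $1$, say $f_1=x^n$. Then $G_1$ is normal, so $G=G_1G_2$ and $n=d$. The curve is $x^d=f_2(y)$. If $w_2=1$, it is the Fermat curve.

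If $w_2=2$, then $\kappa<1/2$, so $r=2$. We may take the critical values of $f_2$ to be $0$ and $1$. The stabilizers of points over $t=1$ lie in $G_1$, so they meet $G_2$ trivially. Hence all local degrees of $f_2$ over $1$ are equal. By the list at the end of Section 3, $1-f_2$ is $(y^m+1)^2$ or $T_m(y)^2$. We obtain (3) and (4) of Theorem \ref{outer}.

Now suppose $w_1=w_2=2$. If $U_1=U_2$, then $X$ is the Galois closure of each $f_i$. A Chebyshev polynomial would give $d=2$. So both are of the form $F_k$, which contradicts (C) at the branch point of index $2$.

Hence $w=4$, and $(e_1,e_2)=(2,e)$ with $3\le e\le5$. By (A) the polynomials are not both Chebyshev, and by (C) they are not both of the form $F_k$. With one of each, $e={\rm lcm}(2,k)$, so $k=e=4$ and $n=8$. Then $G$ is a $2$-group and $d/8>3/4$. So $d=8$, and $f_1(x)-f_2(y)$ is irreducible. We may take $f_1=(x^4+1)^2$, and $f_2=T_4(y)^2$ or $1-T_4(y)^2$. In the first case $f_1-f_2$ is a difference of squares. In the second,
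$$f_1-f_2=(x^4+1-2T_2(y)^2)^2+4x^4T_2(y)^2.$$
Both are reducible, a contradiction.

\subsection{The case where $w_1\ge3$}\label{large}

By Lemma \ref{bound}(3), we have $w_1,w_2\le5$ and $(e_1,e_2)=(2,e)$ with $3\le e\le5$. Moreover, $e=3$ if some $w_i\ge4$. We use two consequences of (A) and (C) when $e=3$.
\begin{itemize}
\item[(i)] If $w_i\le2$, then $f_i=F_3$ and $n=6$.
\item[(ii)] The $f_i$ are not both of type (I) with $w_i=3$. Otherwise each is a cubic in a power of its variable. Such a cubic cannot have two critical values of local degree $2$. So it is totally ramified over the branch point of index $3$, contrary to (C).
\end{itemize}

We claim that $f_i$ is of type (I) whenever $w_i\ge3$. In type (II) we would have $\deg\varphi=2$, $w_i=4$ and $e=3$. All local degrees of $f_i$ would be powers of $2$. Then $f_i$ would have only one critical value, so $w_i=1$, a contradiction.

In type (III), $h^k$ is a polynomial in the $k$-th power of the variable and is not a monomial. Hence $k\le\deg h=w_i+1$. For $w_i=3$, this and (B) give $k=3$. So $e=3$ for every value of $w_i$, and $k\in\{2,3\}$, $n=k(w_i+1)\ge8$. By (i), the other polynomial $f_j$ has $w_j\ge3$, and then $w_j=w_i$ because $w\le6$. As $n$ is neither $2w_i$ nor $3w_i$, the polynomial $f_j$ is also of type (III), with the same $k$. This contradicts (C) at the branch point of index $k$. The claim follows. In particular, $n=k(f_1)w_1\ge6$.

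Suppose $U_1\ne U_2$. Since $n>e$, we have $w_2\ge2$. Hence $w\ge5$ and $e=3$. By (i) and (ii), $f_2=F_3$ and $n=6$. Then $f_1=(x^2+1)^3$ up to affine changes. The two monodromy groups have orders $24$ and $18$, so $72$ divides $|G|$. But $|G|\le n^2=36$.

Therefore $U_1=U_2$. Both polynomials are of type (I) with the same $k$, and $n=kw$. By (ii), $(w,e)\ne(3,3)$, so $d/n>(w-1)\kappa\ge1/2$. By Lemma \ref{bound}(2), $G_1y$ consists of all roots of $f_2$ on $j=d/k$ lines orthogonal to $x$. The inequalities $(w-1)\kappa<j/w<1$ give $j=w-1$ for each of $w=3,4,5$. So $x$ lies on the remaining line.

After scaling $y$, we have $f_1=f_2=f$, and $G_1$ acts regularly on the roots not proportional to $x$. Consequently
$$C:\ \frac{f(x)-f(y)}{x^k-y^k}=0,\qquad f=\varphi(x^k+a),\quad\deg\varphi=w,\qquad|G|=w(w-1)k^2.$$
The group ${\rm Mon}(\varphi)$ is doubly transitive, and it is a quotient of $G/\mu_k$.

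Let $w=3$. Then $\varphi$ is Chebyshev, $e=4$ and $k\in\{2,4\}$. Let $\sigma$ generate an inertia group of order $4$. If $k=4$, then $\sigma$ has cycle type $(4,2,2,2,2)$ on the roots. So $\sigma^2\ne1$ fixes two roots that are not proportional, which is impossible. If $k=2$, the cycle type is $(4,1,1)$, and $\sigma^2={\rm diag}(-1,-1,1)$. Its conjugates and $-1$ generate a diagonal group of order $8$. So $|G|\ge48$, whereas $|G|=24$.

Let $w=4$ or $5$. Then $e=3$ and $k\in\{2,3\}$. The plane tree of $\varphi$ has one trivalent vertex, with arms of lengths $(2,1,1)$ or $(2,2,1)$. So $\varphi$ is unique up to affine changes, and its monodromy group is $S_4$ or $A_5$. The identities
\begin{align*}
u^3(u+4)+27&=(u+3)^2(u^2-2u+3),\\
u^3(u^2+5u+40)-1728&=(u-3)(u^2+4u+24)^2
\end{align*}
show that $\varphi$ is as in Theorem \ref{outer}. Since $|{\rm Mon}(\varphi)|$ divides $w(w-1)k$, we have $(w,k)=(4,2)$ or $(5,3)$. By (A), $a$ is an unramified point of $\varphi$ over the branch point of index $k$. We obtain (5) and (6).

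\subsection{Existence, and the number of outer Galois points}

The curves (1) and (2) clearly have the two Galois points. In (3) and (4), $G_2$ is cyclic and $G_1$ is dihedral, and $g=(d-2)^2/4$ \cite{FS}. Explicitly, in (3) the group $G_1$ is generated by $y\mapsto\zeta y$ with $\zeta\in\mu_m$, and $y\mapsto x^2/y$. In (4), put $y=(u+u^{-1})/2$ with $u^m-u^{-m}=2ix^m$. Then $G_1$ is generated by $u\mapsto\zeta u$ and $u\mapsto\eta/u$, where $\eta^m=-1$.

For (5) and (6), let $q=3$ or $4$, and let $k=q-1$. Let $\tau,\nu\in\FF_q$ be the trace and norm of a generator of $\FF_{q^2}^*$. Put
$$\alpha=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\ \tau-1-\nu&\nu\end{pmatrix}.$$
The product $\alpha\beta$ has trace $\tau$ and determinant $\nu$, so it permutes $\FF_q^2\setminus\{0\}$ cyclically. The group $\langle\alpha,\beta\rangle$ contains the scalars. Its image in ${\rm PGL}_2(\FF_q)$, which is $S_4$ or $A_5$, has elements of orders $3$ and $q+1$. Hence $\langle\alpha,\beta\rangle={\rm GL}_2(\FF_q)$.

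One of $\alpha,\beta$ has order $2$ and the other has order $3$. Each moves $q^2-q$ vectors, and $(1/2+2/3)(q^2-q)=q^2-2$. By Riemann's existence theorem, they are the branch cycles of a polynomial $f$ of degree $q^2-1$. The center acts on $U(f)$ by scalars, so $k(f)=k$. As in the last paragraph of Subsection \ref{large}, $f=\varphi(x^k+a)$ for one of the two listed values of $a$. Complex conjugation gives the other value.

The group ${\rm GL}_2(\FF_q)$ acts regularly on ordered bases. Hence $(f(x)-f(y))/(x^k-y^k)$ is irreducible, and its function field is the Galois closure of $f$. This field is Galois over $\CC(x)$ and $\CC(y)$. Each group is the stabilizer of a vector, namely $S_3$ or $A_4$. By \eqref{RH}, the genus is $2$ or $10$. This proves Theorem \ref{outer}.

\begin{proof}[Proof of Corollary \ref{count} for $\delta'(C)$]
The degree and genus determine the case of Theorem \ref{outer}, except that they do not separate (3) from (4). The Fermat curve has $\delta'=3$ by \cite{Y1}. In (3) and (4), exactly one point of any pair has a cyclic group, so there is no third point.

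In (2), a third point $P_3$ has a cyclic group sharing a fixed point with each of $G_1,G_2$. If it fixes $\infty$, then $(s+c)^d$ lies in the span of $1,s^d,(s+1)^d$ for some $c\ne0,1$, which is impossible. So it fixes $0$ and $-1$, and $P_3$ is the origin. The origin is indeed Galois.

In (5) and (6), apply \eqref{RH} to the group ${\rm Aut}(X)$ and its orbit containing $D$. We get $(2g-2)/|{\rm Aut}(X)|\ge1/6-1/n$, so $G={\rm Aut}(X)$. Thus $D$ is the set of points with stabilizer of order $n$, and it does not depend on the pair. A third point therefore lies on $\overline{P_1P_2}$, with projection $\lambda x+\lambda'y$ and $\lambda\lambda'\ne0$. By Subsection \ref{large}, this function is proportional to a root of $f$. This contradicts the orthogonality of the lines of roots.
\end{proof}

\section{The case where $P_1$ is inner and $g\ge1$}

Put $m=d-1=|G_1|$. All point stabilizers in $G$ are finite and cyclic. We first show that $G$ preserves $D$, except in small degree.

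\begin{lemma}\label{fix}
Let $H_1,H_2\subset G$ act regularly on sets $S_1,S_2\subset X$ of size $s+1$, where $|S_1\cap S_2|=s\ge3$. Let $n$ be the order of the stabilizer in $G$ of a point of $S_1$. Then $n\ge s$. Moreover, $H_1$ fixes the point of $S_2\setminus S_1$ in each of the following cases:
\begin{itemize}
\item[(1)] $S_1=\gamma S_2$ for some $\gamma\in G$;
\item[(2)] $s\ge5$;
\item[(3)] $s=4$ and $n\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S_2\setminus S_1=\{p\}$ and $S_1\setminus S_2=\{p'\}$. Fix $Q\in S_1\cap S_2$, and put $Z=G_Q$, $A=S_1\setminus\{Q\}$, $B=S_2\setminus\{Q\}$. In case (1) we may assume $\gamma\in Z$.

For $a\in A$, take $\sigma_a\in H_1$ with $\sigma_ap'=a$. Since $\sigma_a^{-1}Q\in S_2$, there is an element $z_a\in Z\cap\sigma_aH_2$. It satisfies
\begin{equation}\label{exchange}
z_aB=(A\setminus\{a\})\cup\{a^*\},\qquad a^*=\sigma_ap\notin A.
\end{equation}
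The $z_a$ are distinct, so $n\ge s$. It suffices to show that $a^*$ takes the same value for more than $(s+1)/2$ elements $a$. Indeed, the stabilizer of $p$ in $H_1$ then has index less than $2$.

For a $Z$-orbit $\Lambda$, put $A_\Lambda=A\cap\Lambda$ and $B_\Lambda=B\cap\Lambda$. We claim $|A_\Lambda|=|B_\Lambda|$ for all $\Lambda$. Otherwise $|B_\Lambda|<|A_\Lambda|$ for some $\Lambda$, and \eqref{exchange} forces $A\subset\Lambda$. By symmetry $B$ lies in a different orbit, although $A\cap B\ne\emptyset$. This proves the claim, and so $a^*\in Za$.

We regard each $\Lambda$ as a cyclic group on which $Z$ acts by translations. We use the following observation. If $F\subset\Lambda$ and $|(F+u)\cap F|>|F|/2$ for all $u\in F-F$, then $F-F$ is a subgroup, because any two of these translates meet.

{\it Step 1.} Suppose that $B_\Lambda$ is a translate of $A_\Lambda$, and let $\ell=|A_\Lambda|\ge1$. We have $\sum_u|(B_\Lambda+u)\cap A_\Lambda|=\ell^2$. The $z_a$ with $a\in A_\Lambda$ give $\ell$ distinct translations, each contributing $\ell-1$. Hence {\it exactly one translation maps $B_\Lambda$ onto $A_\Lambda$}, and all remaining translations contribute $0$. If $\ell\ge3$, then $A_\Lambda-A_\Lambda$ is a subgroup of order $\ell+1$, by the observation. So $A_\Lambda$ is a coset minus a point, and {\it this point is $a^*$ for every $a\in A_\Lambda$}.

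{\it Step 2.} Suppose that $A$ lies in one orbit $\Lambda$. Case (1) follows from Step 1. In case (3), $|\Lambda|\le5$, so $a^*$ is constant.

In case (2), each pair of points of $A$ lies in $s-2$ of the sets $z_aB$. So each nonzero element of $A-A$ is a difference in $B$ in at least $s-2$ ways, and the same holds with $A$ and $B$ exchanged. Since $s-2>s/2$, the set $E=A-A=B-B$ is a subgroup, and
$$|E|\le1+\frac{s(s-1)}{s-2}<s+3.$$
The sets $A$ and $z_aB$ lie in one coset of $E$. If $|E|=s+2$, their complements in this coset are pairs that meet. This can happen for at most four translations, contrary to $s\ge5$. Hence $|E|=s+1$, and $a^*$ is constant.

{\it Step 3.} Suppose that $A$ meets several orbits. For $a\notin\Lambda$ we have $z_aB_\Lambda=A_\Lambda$, so Step 1 applies to each of them.

For $z\in Z$, the set of fixed points of $z$ in $S_1$ is a block of $H_1$. Indeed, call two points of $S_1$ equivalent if their stabilizers have the same subgroup of order ${\rm ord}(z)$; the set in question is the class of $Q$. Hence $z$ moves either none or at least $(s+1)/2$ of the points of $A$.

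In case (1), by Step 1, the points of $A$ moved by $z_a\gamma^{-1}$ are exactly those in $Za$. So every orbit meeting $A$ contains more than half of $A$, which is impossible. Now let $s\ge4$. For $a\ne b$, the points of $A$ moved by $z_az_b^{-1}$ are exactly those in $Za\cup Zb$. Thus at most one orbit contains two or more points of $A$, and at most one contains exactly one point. So some orbit contains $s-1>(s+1)/2$ points of $A$, and Step 1 finishes the proof.
\end{proof}

\begin{proposition}\label{preserve}
If the configuration is of mixed type, or if $d\ge7$, then $G$ preserves $D$.
\end{proposition}

\begin{proof}
For the inner type, apply Lemma \ref{fix}(2) to $\Omega_1$ and $\Omega_2$ in both orders.

For the mixed type, let $T=G_1P_1$ and suppose $|T|\ge2$. If $\sigma\in G_1$ moves $P_1$, apply Lemma \ref{fix}(1) to $D$ and $\sigma D$, with the groups $G_2$ and $\sigma G_2\sigma^{-1}$. It follows that $G_2$ fixes every point of $T\setminus\{P_1\}$. Hence $\sigma G_2\sigma^{-1}$ fixes every point of $T\setminus\{\sigma P_1\}$.

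If $|T|\ge3$, these two groups lie in one cyclic stabilizer, so they are equal. But only one of them fixes $P_1$. If $|T|=2$, a nontrivial element of $G_1$ fixes both points of $T$. It commutes with $G_2$, since both fix $\sigma P_1$. So it fixes every point of $D=G_2P_1$, which is impossible. Hence $G_1$ fixes $P_1$.
\end{proof}

\subsection{The case where $G$ preserves $D$}\label{stable}

For the inner type, the groups in this case were found in \cite{KLT}. We give a direct argument for both types, leaving the inner type with $d=4$ to Subsection \ref{small}.

The group $G$ is finite and doubly transitive on $D$. Let $N$ be the kernel of this action and let $k=|N|$. The cyclic group $G_{P_1}$ is $G_1\times N$, so $|G|=dmk$ and $G/N$ is sharply doubly transitive. The commutator subgroup $F$ of $G/N$ is its only regular subgroup. The conjugates of $G_{P_1}$ generate $G$, so $N$ is central.

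The group $N$ acts faithfully on $X/G_1\cong\PP^1$ and fixes the images of $P_1$ and $\Omega_1$. Hence it acts freely on $X\setminus D$. Thus $X\to X/N$ is cyclic and has $d$ branch points, all with the same local monodromy. It follows that $k$ divides $d$.

Put $c=2g-2+d$. The Riemann--Hurwitz formula gives
$$\sum_{R\notin D}(|(G_1)_R|-1)=c,\qquad\sum_{R\notin D}(|G_R|-1)=c+|G|.$$
The $d$ conjugates of $G_1$ meet pairwise trivially. Hence $dc\le c+|G|$, that is, $c\le dk$. The genus $g'$ of $X/N$ satisfies $2g'-2+d=c/k$, so $g'\le1$.

Let $g'=1$. Then $m\in\{3,4,6\}$, and $F$ acts by translations. In the mixed type $G_2$ would map onto $F$, contrary to the rationality of $X/G_2$. So the type is inner, and $d=5$ or $7$. The genus formula gives $dk=c\le d(d-2)$, so $k=1$. With $P_1$ as origin, $D$ is a subgroup of order $d$ stable under $\mu_m$. We obtain the two rows of the table in which $D$ is a kernel. Conversely, the rotations about $P_1$ and $P_2$ realize these rows.

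Let $g'=0$. The list of finite subgroups of ${\rm PGL}_2(\CC)$ gives $G/N\cong A_4$ and $d=4$. So we are in the mixed type, with $G_2\cong V_4$ and $g=k-1\in\{1,3\}$. The Galois groups for a smooth quartic are cyclic \cite{MY}, so $g=1$. Then $X=E_\omega$, $N=\{\pm1\}$ and $D=E_\omega[2]$. This case is realized by $G_1=\mu_3$ and $G_2=\langle z\mapsto z+\epsilon,\ z\mapsto\epsilon'-z\rangle$, for distinct points $\epsilon,\epsilon'$ of order two.

\subsection{The case where both points are inner and $d\le6$}\label{small}

{\it Let $d=4$.} For $g=3$, see \cite{MY,Y1}. If $g=1$, then $X=E_\omega$ and we may take $\Omega=\{0,u\}$. The two rotations of order three that map $0$ to $u$ give the third points $-\omega u$ and $-\omega^2u$.

If $g=2$, let $R_i$ be the sum of the four fixed points of $G_i$. Then $K_X\sim2R_i-2\Omega_i$ and $3R_i\sim4\Omega_i$, so $2\Omega_i\sim3K_X$. Hence $2P_1\sim2P_2$, and $D$ consists of Weierstrass points. The images of $G_1,G_2$ in ${\rm PGL}_2(\CC)$ are distinct groups of order three preserving the six branch points. So they generate $A_4$, the branch points form an octahedron, and $\Omega_1,\Omega_2$ are adjacent faces. Conversely, the rotations of these faces lift to automorphisms of order three, and in genus two these have rational quotient.

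{\it Let $d=5$ or $6$, and suppose that $G$ does not preserve $D$.} Let $O$ be the $G$-orbit containing $D$, and let $n$ be the order of its stabilizers. We claim that
\begin{equation}\label{nonspecial}
|O|\ge2m,\qquad H^0(K_X-\Omega_i)=0,\qquad g\le m-1.
\end{equation}
Take $R\in O\setminus D$. Since $m$ is a prime power, $R$ has trivial stabilizer in one of the $G_i$. This gives $|O|\ge2m$.

A holomorphic differential $\eta$ vanishing on $\Omega$ also vanishes at $P_2$ and $P_1$, by the residue theorem for $x\eta$ and $y\eta$. So $H^0(K_X-\Omega_1)=H^0(K_X-\Omega_2)$. This space is $G$-invariant, and hence its members vanish on $O$. If it were nonzero, $O$ would be a special divisor with
$$h^0(O)=|O|-m+h^0(\Omega_1)\ge|O|/2+2,$$
contrary to Clifford's theorem. So it is zero, and $2\le h^0(\Omega_1)=m+1-g$. This proves \eqref{nonspecial}.

{\it Let $d=6$.} Then $G_i\cong\mu_5$, so $g\in\{2,4\}$ and $G$ is finite. By \eqref{RH}, $2g-2=|O|(n\kappa-1)$. Hence $1<n\kappa\le8/5$ and $n\le9$. As $G_1$ has fixed points, $5$ divides $n$ or some $e_j$, and in the latter case $\kappa\ge3/10$. In both cases $n\le5$. By Lemma \ref{fix}(3), $G$ preserves $D$, a contradiction.

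{\it Let $d=5$.} The numbers of fixed points of the three nontrivial elements of $G_i$ add up to $2g+6$. If $g=2$, a non-hyperelliptic involution has two fixed points. So both $G_i$ contain the hyperelliptic involution, which is impossible.

Suppose $g=3$. Since $\Omega_i$ is nonspecial, $G_i$ contains no hyperelliptic involution. So each of its nontrivial elements has exactly four fixed points. We show that $2\Omega_i\sim2K_X$, taking $i=1$. If $G_1\cong V_4$, the ramification divisor $R$ satisfies $K_X\sim R-2\Omega_1$ and $2R\sim6\Omega_1$, as required. If $G_1$ is cyclic, then $X$ is given by $v^4=\prod_{j=1}^4(x-x_j)^{\pm1}$. Equal exponents would make $\Omega_1$ canonical, so the exponents are $1,1,-1,-1$. Then $v$ has degree two, and its zeros $R_1,R_2$ satisfy $2\Omega_1\sim4R_1+4R_2\sim2K_X$.

Thus $2P_1\sim2P_2$. The curve $X$ is hyperelliptic, and $O$ is the set of its eight Weierstrass points. Since $n\ge3$, the image of $G$ in ${\rm PGL}_2(\CC)$ acts on the branch points with nontrivial stabilizers. So it is $S_4$ acting on a cube, or the dihedral group of order $16$ acting on an octagon. On the cube, the free orbits of subgroups of order four are faces, diagonal rectangles and regular tetrahedra. On the octagon, they are centrally symmetric. In neither case can two of them share exactly three points. So $g\ne3$.

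Suppose $g=1$. Each $G_i$ is a group of rotations of order four, or it is $V_4$ and contains exactly one nontrivial translation $\epsilon_i$. In the latter case two points of $\Omega$ differ by $\epsilon_i$, and $\Omega_i=\Omega\cup(\Omega+\epsilon_i)$. If both groups are $V_4$, then $\epsilon_1\ne\epsilon_2$, and $\Omega_1=\Omega_2$ is a coset of the $2$-torsion subgroup. So we may assume $X=E_i$, $G_1=\mu_4$, $\Omega=\{u,iu,-u\}$ and $P_2=-iu$.

If $G_2\cong V_4$, the choices $\epsilon_2=(1\pm i)u$ give $P_1=P_2$. Hence $\epsilon_2=2u$ and $P_1=(2+i)u$. This is the sixth row, and it is realized by $G_2=\langle z\mapsto z+2u,\ z\mapsto(1+i)u-z\rangle$.

If $G_2$ is cyclic, we can order $\Omega$ as $(p_1,p_2,p_3)$ with $p_3-p_2=i(p_2-p_1)$. Then $P_1=p_1+p_3-p_2$, so $p_2\ne iu$. Put $v=(i-1)u\ne0$. Of the four remaining orderings, two give $v=0$ and two give $(1\pm2i)v=0$. Hence $D$ is a coset of $\ker(1\pm2i)$. Then $G$ preserves $D$, and we are in Subsection \ref{stable}.

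\section{The case where $P_1$ is inner and $g=0$}

Put $m=d-1$ and $\Omega=\Omega_1\cap\Omega_2$. A finite subgroup of ${\rm PGL}_2(\CC)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. A free orbit of a cyclic group of order $j$ is a M\"obius image of $\mu_j$. A free orbit of a dihedral group of order $2j\ge6$ is a M\"obius image of a set $\mu_j\cup\lambda\mu_j$ with $\lambda^j\ne0,1$. It lies on two circles, which are equal or disjoint. Conversely, every such set is a free dihedral orbit, by means of $s\mapsto\lambda/s$.

Any three points form an orbit of a group of order three. Any four points form a free orbit of a group $V_4$, and they form an orbit of a cyclic group of order four exactly when they are harmonic. Four points of $\mu_5$ have a real irrational cross-ratio. These remarks give the entries of Theorems \ref{inner} and \ref{mixed} with $g=0$ and $d\le5$. From now on, $m\ge5$.

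\subsection{The case where $\Omega$ lies on a circle}\label{circle}

For $\sigma\in G_i$, the sets $\Omega$ and $\sigma\Omega$ share at least three points. So $G_i$ preserves the circle, and $D$ lies on it. The elements of $G_i$ preserving the orientation of the circle form a subgroup of index at most two, which shifts the cyclically ordered set $\Omega_i$. Hence $G_i$ contains the shift by two steps. If $|G_i|$ is odd, it contains the shift by one step. Since $G_1\cap G_2=1$, nontrivial elements of $G_1$ and $G_2$ cannot agree at three points.

In the mixed type, one of the groups has odd order and is therefore cyclic. So $\Omega$ always lies on a circle. The two shifts by two steps agree at $m-2\ge3$ points, a contradiction. This completes the proof of Theorem \ref{mixed}.

In the inner type, the shifts by two steps agree at $m-5$ or more points. For $m=7$, the shifts by one step agree at four or more points. Hence $m\le6$.

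\subsection{The case where $m=5$ or $6$}

Let $m=5$. We may take $\Omega_1=\mu_5$ and $P_2=1$. Some M\"obius map sends $\Omega_1$ to $\Omega_2$ and $P_2$ to $P_1$, and it preserves $\Omega$. The stabilizer of $\Omega$ is a group $V_4$ containing $s\mapsto1/s$. The orbit of $1$ under this group is $\{1,-1\}$. Hence $P_1=-1$, and this choice gives a configuration.

Let $m=6$. Each $G_i$ has a unique subgroup of order three. The set $\Omega$ contains one orbit $\Delta_i$ of this subgroup, and two points of a second orbit. We have $\Delta_1\ne\Delta_2$. Take $\Delta_1=\{0,1,\infty\}$, which is rotated by $s\mapsto1/(1-s)$. Then
$$\Omega=\{0,1,\infty,b,c\},\qquad c=1/(1-b),\qquad P_2=1-1/b.$$
Using the symmetries of $\Delta_1$, we may assume that $\Delta_2$ is $\{0,\infty,b\}$ or $\{\infty,b,c\}$.

If $\Delta_2=\{0,\infty,b\}$, the second orbit for $G_2$ is $\{1,\ b^2/(b-1),\ b(1-b)\}$, and it contains $c$. The choice $c=b^2/(b-1)$ gives $b^2=-1$ and $P_1=P_2$. Hence $b(1-b)^2=1$ and $P_1=b^2/(b-1)$.

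If $\Delta_2=\{\infty,b,c\}$, it is rotated by $\rho(s)=b+(c-b)^2/(c-s)$. We have $\rho(0)=1$ or $\rho(1)=0$. The first equation gives $b=1\pm i$ and $P_1=P_2$. With $\zeta=b-1$, the second becomes $\zeta^4+\zeta^3+\zeta^2+\zeta+1=0$, and $P_1=\rho(0)=b-b^2$.

In both surviving cases $P_1\ne P_2$, and each $\Omega_i$ is a union of two free orbits of a group of order three. So it is a free orbit of a group $S_3$, and the configurations exist. Neither $G_i$ can be cyclic, because the cross-ratios of $\mu_6$ are rational and $b$ is not.

\subsection{The case where $7\le m\le11$}

By Subsection \ref{circle}, $\Omega$ does not lie on a circle. So $m=8$ or $10$, and both groups are dihedral. Write $\Omega_i=\Delta_i\cup\Delta_i'$, where $\Delta_i\subset\Omega$ and $\Delta_i'$ are orbits of the rotation subgroup. They lie on disjoint circles $\Gamma_i$ and $\Gamma_i'$.

We have $\Gamma_2\ne\Gamma_1$, since otherwise $\Delta_1=\Delta_2$ and the rotation subgroups coincide. Also $\Gamma_2\ne\Gamma_1'$, since these circles contain different numbers of points of $\Omega$. Hence $|\Delta_2|\le4$, so $m=8$ and $|\Delta_1\cap\Delta_2|=2$.

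The circles $\Gamma_2$ and $\Gamma_2'$ are disjoint, so they cut $\Delta_1$ into two pairs that do not separate each other. Thus $\Delta_1\cap\Delta_2$ is a side of the square $\Delta_1$, and likewise of $\Delta_2$. We may take $\Delta_1=\{\infty,0,1,2\}$ and $\Delta_2=b\Delta_1$ with $b\ne1$. The rotation of $\Delta_1$ is $s\mapsto2/(2-s)$, and
$$\Delta_1'=\Bigl\{b,\frac2{2-b},\frac{2-b}{1-b},\frac{2(b-1)}b\Bigr\},\qquad
\Delta_2'=\Bigl\{1,\frac{2b^2}{2b-1},\frac{b(2b-1)}{b-1},2b(1-b)\Bigr\}.$$
Since $2b\in\Delta_1'$, we have $b^2-b+1=0$ or $2b^2-3b+2=0$. In the first case the two lists have the same second and third entries, so $\Omega_1=\Omega_2$. In the second case the third entries are $2b$ and $2$. The seventh point of $\Omega$ is then a second or fourth entry of both lists. Each of the four resulting equations makes $b$ an algebraic integer, which it is not. So this case does not occur.

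\subsection{The case where $m\ge12$}

Again $\Omega$ does not lie on a circle. Identify $\PP^1$ with the unit sphere in $\mathbb R^3$, and let $\Pi_i$ be the convex hull of $\Omega_i$. M\"obius maps extend to projective maps of the ball, so $G_i$ acts on the polyhedron $\Pi_i$, transitively on its vertices. By Euler's formula, their valency $v_i$ is at most $5$. When a vertex is sent to $\infty$, its neighbors become the vertices of a convex polygon in $\CC$. We call this its {\it vertex polygon}.

If $Q\in\Omega$ is not adjacent to $P_2$ in $\Pi_1$, then $\Pi_1$ and the convex hull of $\Omega$ have the same tangent cone at $Q$. The same holds for $P_1$ and $\Pi_2$. Call $Q$ {\it good} if both conditions hold. There are at least $m-1-v_1-v_2\ge1$ good points. A good point has the same neighbors in $\Pi_1$ and $\Pi_2$, so $v_1=v_2=v$.

For $v=3$ there are at least five good points, and for $v=4$ at least three. For $v=5$ there are at least two. Indeed, otherwise $m=12$ and every point of $\Omega$ satisfies one of the two conditions. The convex hull of $\Omega$ would then have eleven vertices, all of valency five, which is impossible by parity.

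Fix a good point $Q$. For each good point $R$, take $\sigma\in G_1$ and $\tau\in G_2$ with $\sigma R=\tau R=Q$. Then $\sigma\tau^{-1}$ is a rotation of the vertex polygon of $Q$. Different points $R$ give different rotations, since $G_1\cap G_2=1$. The order of the rotation group divides $v$. Hence $v=4$ or $5$, and the polygon is regular. By transitivity, all vertex polygons of $\Pi_1$ and $\Pi_2$ are regular.

Let $\Pi$ be the M\"obius image of the regular octahedron or icosahedron having $Q$ as a vertex with the same neighbors. Say that a vertex of $\Pi_i$ {\it agrees} if it is a vertex of $\Pi$ with the same neighbors. Suppose that $R$ agrees and lies on a triangular face $RR'R''$ of $\Pi_i$. This is also a face of $\Pi$, and the two polyhedra lie on the same side of it. The two vertex polygons of $R'$ are regular, share the side $RR''$, and lie on the same side of that line. So $R'$ agrees. In particular, $R'$ is adjacent in $\Pi_i$ to the next neighbor of $R$, so the next face at $R$ is also a triangle. Going around $R$, we see that all its neighbors agree and lie on triangular faces.

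Since $v\ge4$, Euler's formula gives a triangular face of $\Pi_i$, and by transitivity there is one at $Q$. Hence all vertices agree, and $\Pi_1=\Pi=\Pi_2$. This contradicts $\Omega_1\ne\Omega_2$. The proofs of Theorem \ref{inner} and Corollary \ref{count} are complete.

\begin{thebibliography}{99}
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\it Geometry of Algebraic Curves, Vol. I}, Springer, 1985.
\bibitem{EP} S. Evdokimov and I. Ponomarenko, Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups, Algebra i Analiz {\bf 24} (2012), no.~3, 84--127; arXiv:1012.5393.
\bibitem{F1} S. Fukasawa, Bounds for the number of Galois points for plane curves, arXiv:1404.4413.
\bibitem{F2} S. Fukasawa, Rational curves of degree four with two inner Galois points, arXiv:1511.02598.
\bibitem{F3} S. Fukasawa, On the number of Galois points for a plane curve in characteristic zero, arXiv:1604.01907.
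\bibitem{F4} S. Fukasawa, A birational embedding of an algebraic curve into a projective plane with two Galois points, J. Algebra {\bf 511} (2018), 95--101.
\bibitem{F5} S. Fukasawa, Algebraic curves admitting inner and outer Galois points, arXiv:2010.00815.
\bibitem{FS} S. Fukasawa and P. Speziali, Plane curves possessing two outer Galois points, arXiv:1801.03198.
\bibitem{KLT} G. Korchm\'aros, S. Lia and M. Timpanella, Curves with more than one inner Galois point, arXiv:1902.10201.
\bibitem{LM} K. H. Leung and S. H. Man, On Schur rings over cyclic groups, II, J. Algebra {\bf 183} (1996), 273--285.
\bibitem{L} A. Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, Rend. Lincei Mat. Appl. {\bf 9} (1998), 241--243.
\bibitem{MY} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, J. Algebra {\bf 226} (2000), 283--294.
\bibitem{PM} F. Pakovich and M. Muzychuk, Solution of the polynomial moment problem, arXiv:0710.4085.
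\bibitem{Y1} H. Yoshihara, Function field theory of plane curves by dual curves, J. Algebra {\bf 239} (2001), 340--355.
\bibitem{Y2} H. Yoshihara, Galois points for plane rational curves, Far East J. Math. Sci. {\bf 25} (2007), 273--284; Errata, {\bf 29} (2008), 209--212.
\bibitem{YF} H. Yoshihara and S. Fukasawa, List of problems, online problem list on Galois points.
\end{thebibliography}

\end{document}
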